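\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\p{\partial}
\def\f{\varphi}
\def\half{\tfrac12}
\def\n{\mathfrak{n}}
\def\ad{\mathop{\rm ad}}

\begin{document}

\title{All Explicitly Integrable Models of (1+1)-Dimensional\\
Dilaton Gravity Minimally Coupled to Scalar Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all analytic potentials $V(\f,\psi)$ for which two-dimensional
dilaton gravity with minimally coupled scalar matter has a general solution
expressible through finitely many chiral functions. Each is a Toda
potential of a semisimple Lie algebra plus at most one further block:
timelike Liouville, complex Liouville, twisted $A_2$, or a polynomial of
degree at most two with quantized masses. All these models are solved in
quadratures, including the energy and momentum constraints. In particular,
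this completes the solution of Toda--Liouville gravity for every semisimple
algebra. A model with sine-Gordon matter is worked out as an example.
\end{abstract}

\section{Introduction}

Dilaton gravity in 1+1 dimensions describes symmetric black holes,
cosmologies and waves. Without matter it can be solved for any potential.
With propagating scalar fields the general solution is known only in special
cases. These include the CGHS and Jackiw--Teitelboim (JT) models
\cite{CGHS,JT}, the two-Liouville model \cite{F96,Cruz} and the
$N$-Liouville model \cite{F05}.

Filippov \cite{F08} added a class with Toda matter, in which the potential
does not depend on the dilaton and the metric is flat. For
dilaton-dependent Toda potentials he left open the solution of the
constraints. De Alfaro and Filippov \cite{AF} then studied the
Toda--Liouville models and satisfied the constraints for wave-like
solutions, but not for the general solution. To our knowledge, it has also
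remained unknown which other potentials admit an explicit solution.

Here we settle both questions for minimal coupling. We assume neither that
the potential is a sum of exponentials nor any bound on the number of
fields. Section~2 states the list of explicitly integrable models and
Section~3 solves them. Sections~4 and~5 prove that the list is complete.
The main difficulty is that only solutions obeying the constraints are
required to be explicit. In pure dilaton gravity the constraints make every
potential solvable, and we must show that a single matter field destroys
this effect. Section~6 gives examples.

Several of our tools are known. The solution of the unconstrained Toda
equations is due to Leznov and Saveliev \cite{LS}. Characteristic Lie
algebras and their relation to Cartan matrices come from \cite{SY,LSS}.
Solving constraints on null lines \cite{Rendall} and imitating null dust by
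short waves \cite{Burnett} are standard in general relativity. We also use
an argument from control theory \cite{Krener}. Twisted real forms of Toda
theories were introduced by Evans \cite{Evans}. The simplest complex
Liouville block is sine dilaton gravity, see e.g.\ \cite{BMP}.
Nonreflecting wave equations were used in dilaton gravity, for nonminimal
coupling and $V=0$, in \cite{FI}.

\section{General model, its constraints\\ and the list of integrable potentials}

Consider $d\ge1$ matter fields $\psi=(\psi_1,\dots,\psi_d)$ with the
Lagrangian
\be
 {\cal L}=\sqrt{-g}\,\bigl[\f R+V(\f,\psi)-g^{ij}\p_i\psi\cdot\p_j\psi\bigr],
\ee
where $V$ is real analytic on a connected domain. We take
$ds^2=-4e^F du\,dv$; the opposite sign of the metric amounts to
$V\mapsto-V$. Collect the fields into $\Phi=(F,\psi,\f)\in E={\mathbb R}^{d+2}$
and put
\be
 (\Phi,\Phi)=\psi^2-F\f,\qquad \rho=(1,0,0),\qquad W=\half e^FV .
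\ee
The scalar product is Lorentzian, $\rho$ is null, and
$W(\Phi+s\rho)=e^sW(\Phi)$. The equations of motion and the constraints
(cf.\ \cite{F08}) are
\be
 \p_u\p_v\Phi=\nabla W\equiv e^F\bigl(-V_\f,\ \half V_\psi,\ -V\bigr),
 \label{eom}
\ee
\be
 C_i\equiv(\Phi',\Phi')-2(\rho,\Phi'')=\f''-F'\f'+\psi'^2=0,
 \label{con}
\ee
where the prime is $\p_i$, $i=u,v$. They keep their form under
\be
 \psi\mapsto\psi+\epsilon\f,\qquad
 F\mapsto F+2\epsilon\cdot\psi+\epsilon^2\f,\qquad \epsilon\in{\mathbb R}^d,
 \label{weyl}
\ee
because this Weyl transformation is an isometry of $E$ that fixes $\rho$.

We label solutions by their Goursat data $\xi(u)=\Phi(u,0)$ and
$\eta(v)=\Phi(0,v)-\Phi(0,0)$. Then
\be
 \Phi=\xi(u)+\eta(v)+Z,\qquad
 Z(u,v)=\int_0^u\!\!\int_0^v\nabla W(\xi+\eta+Z)\,d\bar v\,d\bar u .
 \label{gour}
\ee
Eq.~(\ref{eom}) gives $\p_vC_u=2\p_uW-2\p_u(\rho,\nabla W)=0$, and likewise
$\p_uC_v=0$. So the constraints hold everywhere if and only if they hold for
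the two curves $\xi$ and $\eta$. On each curve they are linear in $\f$, with
the general solution
\be
 \f(s)=\f_0+\int_0^s ds_1\,e^{F(s_1)}
 \Bigl[\f_1-\int_0^{s_1}ds_2\,e^{-F(s_2)}\psi'(s_2)^2\Bigr].
 \label{solcon}
\ee
Here $F$ and $\psi$ are arbitrary, apart from the normalization
$\eta(0)=0$. This holds for every $V$. A model is therefore solved, with its
constraints, once $Z$ is expressed through the Goursat data.

In \cite{F05} a theory is called explicitly integrable if its general
solution can be written through chiral fields and their derivatives. We use
a weak but precise version of this. Fix $\Phi_*\in E$, a Euclidean norm on
$E$, and $\delta>0$ such that $W$ is analytic near the ball
$|\Phi-\Phi_*|\le3\delta$. Let $\cal D$ be the set of continuous data on
$[0,L]$ with $|\xi-\Phi_*|<\delta$ and $|\eta|<\delta$. We take $L$ so small
that (\ref{gour}) is a contraction on $|Z|\le\delta$. Then $Z$ depends
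analytically on the data in the uniform norm.

\medskip\noindent{\bf Definition.}
The model is \emph{explicitly integrable} if, for some such
$\Phi_*,\delta,L$, there are an integer $m$ and a $C^1$ map $\cal F$ from an
open subset of ${\mathbb R}^m\times{\mathbb R}^m$ to $E$ such that every
smooth solution of (\ref{eom}), (\ref{con}) with data in $\cal D$ has the form
\be
 \Phi(u,v)={\cal F}\bigl(p(u),q(v)\bigr),\qquad 0\le u,v\le L .
 \label{sep}
\ee

Nothing is assumed about how $p$ and $q$ depend on the solution. The
definition thus covers any smooth formula containing finitely many chiral
functions, their derivatives and their integrals.

To an exponential we attach a vector $\alpha$ by
\be
 F+a\f+b\cdot\psi=(\alpha,\Phi),\qquad \alpha=(-2a,\,b,\,-2).
\ee
Then $(\alpha,\rho)=1$ and
$(\alpha_m,\alpha_n)=b_m\cdot b_n-2(a_m+a_n)$. For complex $a,b$ the products
are extended bilinearly. We call
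\be
 V_T=\sum_n 2g_n\exp(a_n\f+b_n\cdot\psi)
\ee
a \emph{Toda potential} if its parameters are real, $\alpha_n^2>0$, and
\be
 K_{mn}=2(\alpha_m,\alpha_n)/\alpha_m^2
 \label{K}
\ee
is the Cartan matrix of a semisimple Lie algebra. The empty sum is allowed.

\medskip\noindent{\bf Theorem.}
{\it The model is explicitly integrable if and only if, up to (\ref{weyl}),
$V=V_T+V_0$, where $V_T$ is a Toda potential and $V_0$ is zero or one of the
following.
\begin{enumerate}
\item[\rm I.] $V_0=2g\,e^{a\f+b\cdot\psi}$, with real parameters and $\alpha^2<0$.
\item[\rm II.] $V_0=4\,{\rm Re}\,(g\,e^{a\f+b\cdot\psi})$, with
 $\alpha^2\ne0$ and $(\alpha,\bar\alpha)=0$.
\item[\rm III.] $V_0=4\,{\rm Re}\,(g\,e^{a\f+b\cdot\psi})$, with
 $\alpha^2=-2(\alpha,\bar\alpha)<0$.
\item[\rm IV.] $V_0=c_0+\Lambda\f+c\cdot\psi-\half\,\psi\cdot N\psi$, where
 each eigenvalue of the symmetric matrix $N$ has the form
 $\Lambda\,l(l+1)$, $l=0,1,2,\dots$
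\end{enumerate}
In cases {\rm I--III} we require $(\alpha,\alpha_n)=0$ for all $n$. In case
{\rm IV} we require $a_n=0$, $Nb_n=0$ and $c\cdot b_n=2\Lambda$ for all $n$.
For all these models, $p$ and $q$ in (\ref{sep}) are obtained from the data
by finitely many quadratures and differentiations.}
\medskip

The flat Toda model of \cite{F08} is the case $V_0=0$, $a_n=0$. The
$N$-Liouville and Toda--Liouville models of \cite{F05,AF} are of type~I.

\section{Solution of the integrable models}

\subsection*{Exponential potentials}

Let $V_0$ be zero or of type I--III. Include $\alpha$ (and $\bar\alpha$)
among the $\alpha_n$, so that $W=\sum g_ne^{(\alpha_n,\Phi)}$. Then
(\ref{K}) is still a Cartan matrix, the added summand being $A_1$,
$A_1\oplus A_1$ or $A_2$. Take Chevalley generators with
\be
 [h_m,e_n^\pm]=\pm K_{mn}e_n^\pm,\qquad [e_m^+,e_n^-]=\delta_{mn}h_n ,
 \label{chev}
\ee
and let $|n\rangle$ be the normalized highest vector of the $n$-th
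fundamental representation. We apply the construction of \cite{LS} to the
Goursat data. Define $S_+(u)$ and $S_-(v)$ by $S_\pm(0)=1$ and
\be
 S_+'=-\half\sum_n g_n\alpha_n^2\,e^{(\alpha_n,\xi)}e_n^+\,S_+,\qquad
 S_-'=S_-\sum_n e^{(\alpha_n,\eta)}e_n^- .
\ee
The solution of (\ref{gour}) is
\be
 Z=-\sum_n\frac{2\alpha_n}{\alpha_n^2}\ln\tau_n,\qquad
 \tau_n=\langle n|S_+(u)S_-(v)|n\rangle .
 \label{tau}
\ee
To check this, use the Jacobi identity \cite{LS}, valid for any group
element $S$:
\[
 \langle n|S|n\rangle\langle n|e_n^+Se_n^-|n\rangle
 -\langle n|e_n^+S|n\rangle\langle n|Se_n^-|n\rangle
 =\prod_{m\ne n}\langle m|S|m\rangle^{-K_{mn}} .
\]
It gives
\[
 \p_u\p_v\ln\tau_n=-\half g_n\alpha_n^2\,e^{(\alpha_n,\xi+\eta)}
 \prod_m\tau_m^{-K_{mn}}=-\half g_n\alpha_n^2\,e^{(\alpha_n,\Phi)},
\]
which implies (\ref{eom}). Also $\tau_n=1$ on both axes. So (\ref{tau})
solves (\ref{gour}), and it is real by uniqueness.

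The iteration series for $S_\pm$ terminate, since the representations are
finite-dimensional. Each $\tau_n$ is thus a finite sum of products of an
iterated integral in $u$ and one in $v$. For small $L$ it is close to 1, and
(\ref{sep}) follows. Eqs.~(\ref{solcon}) and (\ref{tau}) give the general
solution of the gravity theory.

\subsection*{Potentials with a polynomial block}

Denote the components of the data by subscripts $\xi,\eta$, and put
$I=\int_0^ue^{F_\xi}$, $J=\int_0^ve^{F_\eta}$.

Let first $\Lambda=0$, so that $N=0$. The term $e^FV_0$ is invariant under
translations along the $\alpha_n$, and $e^FV_T$ is invariant under
translations orthogonal to them. Hence $Z$ is the sum of (\ref{tau}) for
$V_T$ and the solution $Z_0$ for $V_0$ alone. Direct integration gives
\be
 Z_0=\Bigl(0,\ \ \half c\,IJ,\ \ -c_0IJ-J\!\int_0^u\! c\cdot\psi_\xi\,dI
 -I\!\int_0^v\! c\cdot\psi_\eta\,dJ-\tfrac18c^2I^2J^2\Bigr).
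\ee

Now let $\Lambda\ne0$. Write $\psi=(\theta,\chi)$, where $\theta\in\ker N$
and $N$ is diagonal on $\chi$. After a shift of $\chi$ we have
$c=2\Lambda\zeta$, with $\zeta\in\ker N$ and $\zeta\cdot b_n=1$. The metric
obeys $\p_u\p_vF=-\Lambda e^F$, so
\be
 F=F_\xi+F_\eta-2\ln(1+\half\Lambda IJ).
\ee
The field $\hat\theta=\theta+\zeta F$ obeys
$\p_u\p_v\hat\theta=\sum g_nb_ne^{b_n\cdot\hat\theta}$. This is solved by
(\ref{tau}) with $b_n$ in place of $\alpha_n$.

For the other fields we use the coordinates $x=I/(1-I)$ and
$y=(1+\half\Lambda J)^{-1}$, and put $r=x+y$. Then
$-\Lambda e^Fdu\,dv=2\,dx\,dy/r^2$, and each component of $\chi$ obeys the
Euler--Darboux equation $\chi_{xy}=l(l+1)\chi/r^2$. Its classical general
solution is
\be
 \chi=r^{l+1}\p_x^l\bigl[A(x)r^{-l-1}\bigr]
     +r^{l+1}\p_y^l\bigl[B(y)r^{-l-1}\bigr]\equiv\chi_A+\chi_B .
 \label{ED}
\ee
One finds $A$ by $l$ integrations of the data at $v=0$. One then finds $B$
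by $l$ integrations of $\chi-\chi_A$ at $u=0$, with zero initial values.

It remains to find the dilaton. Refer $F$ and $\hat\theta$ to the
coordinates $x,y$, in which $2F_{xx}=F_x^2$. The constraint (\ref{con})
becomes
\be
 \p_x^2\bigl[r(\f+2\zeta\cdot\theta)\bigr]=-r\bigl(T+\chi_x^2\bigr),\qquad
 T=\hat\theta_x^2-2\zeta\cdot\hat\theta_{xx}.
 \label{dil}
\ee
The Toda equations and $\zeta\cdot b_n=1$ give $\p_yT=0$. The initial values
for (\ref{dil}) at $x=0$ are functions of $y$, given by the data and one
integration of (\ref{eom}). A second primitive of a function $k$ is
$r\int k\,dx-\int rk\,dx$. So it suffices to show, for each component, that
\[
 \int r^s\chi_x^2\,dx,\qquad s=1,2,
\]
is a finite sum of terms $p(x)q(y)r^j$ with integer $j$.

The function $\chi_B$ is a combination of $r^{-j}$, $0\le j\le l$, with
coefficients depending on $y$. We may therefore consider
$r^s\,\p_x\chi_1\,\p_x\chi_2$, where each $\chi_i$ is $\chi_A$ or one of these
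powers. Integration by parts reduces its primitive to terms of the required
form plus $\int{\cal R}(x)\,dx/r$, where $\cal R$ is a fixed differential
polynomial in $A$. If $A$ is a polynomial, ${\cal R}(-y)$ is the residue of
the integrand at $x=-y$.

Expand in $r$ at fixed $y$. By (\ref{ED}), $\chi_i$ contains only the powers
$-l,\dots,0$ and powers $\ge l+1$. Thus $\p_x\chi_i$ contains only the powers
$-l-1,\dots,-2$ and powers $\ge l$. The product of two such series has no
$r^{-2}$ or $r^{-3}$ term, so the residue vanishes. Hence ${\cal R}=0$ for
all polynomials $A$, and therefore identically. This proves the `if' part of
the theorem and its last sentence.

\section{Separation of variables and the characteristic algebra}

From now on we suppose that (\ref{sep}) holds. Adding $\xi$ to $p$ and $\eta$
to $q$, we may assume that $Z$ itself has the form (\ref{sep}).

Let $M$ be the linear span of $W$ and all its partial derivatives. For
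$w\in M$ define a vector field on the space of continuous curves
$\gamma:[0,L]\to E$ by
\be
 X_w(\gamma)(u)=\int_0^u\nabla w(\gamma(s))\,ds .
\ee
These fields generate a Lie algebra $\n$, with the bracket
$[X,Y]=DY\cdot X-DX\cdot Y$. It is an integral version of the characteristic
algebra of \cite{SY,LSS}. By (\ref{gour}), the profile
$\gamma_v=\xi+Z(\cdot,v)$ moves according to
\be
 \p_v\gamma_v=X^{\eta(v)}(\gamma_v),\qquad X^c\equiv X_{W(\cdot+c)} .
 \label{flow}
\ee
We show in three steps that $M$ is finite-dimensional and $\n$ is nilpotent.

\medskip\noindent{\bf Lemma 1.}
{\it For any grid of $n_u\times n_v$ points, the differential of the map
$G:(\xi,\eta)\mapsto\bigl(Z(u_i,v_j)\bigr)$ has rank at most $m(n_u+n_v)$.
This holds on all of $\cal D$, without the constraints, and also when $\eta$
and its variations are step functions.}

\medskip\noindent{\it Proof.}
For smooth constrained data, $G$ is a fixed $C^1$ function of the
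$m(n_u+n_v)$ numbers $p(u_i),q(v_j)$. Its values lie in a set of Hausdorff
dimension at most $m(n_u+n_v)$. So the bound holds along any smooth
finite-parameter family of constrained data.

Next take such a family with $C_u<0$ and $C_v<0$. On each axis write
$C=-\half\omega^2$, with $\omega>0$ smooth. Keep $F$ and replace $\psi_1$ by
\[
 \psi_1+\lambda^{-1}\omega(s)\sin\lambda s .
\]
Here we use $d\ge1$. The constraint holds for the new curve if we replace
$\f$ by $\f+\Delta$, where $\Delta(0)=\Delta'(0)=0$ and
\[
 \Delta''-F'\Delta'=-\half\omega^2\cos2\lambda s
 -2\omega\psi_1'\cos\lambda s+O(\lambda^{-1}).
\]
Integration by parts shows that $\Delta$ and its derivatives in the
parameters are uniformly $O(\lambda^{-1})$. The Jacobians of $G$ along the
constrained families thus converge to the Jacobian along the original
family. A rank bound survives in the limit, so it holds at all smooth data
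with $C_u,C_v<0$, for arbitrary smooth variations.

These data form a $C^2$-open set. It is not empty: take $F,\psi$ constant
and $\f''$ small and negative. The minors of $DG$ are analytic along segments
in the convex set $\cal D$, so the bound extends to all smooth data.
Finally, by (\ref{gour}), $G$ and its directional derivatives are continuous
under bounded convergence almost everywhere of the data and their
variations. This gives the remaining cases. $\square$

\medskip\noindent{\bf Lemma 2.}
{\it At any curve $\xi$ with $|\xi-\Phi_*|<\delta$, the values of the fields
of $\n$ span a space of dimension at most $m$.}

\medskip\noindent{\it Proof.}
Suppose not. Then there is a linear map $\pi$ to ${\mathbb R}^{m+1}$,
depending only on the values of a curve at finitely many points
$u_1,\dots,u_{n_u}$, such that $\pi\,\n(\gamma)={\mathbb R}^{m+1}$ for all
$\gamma$ in a neighbourhood $\cal U$ of $\xi$. Brackets of the $X_w$ are
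linear combinations of derivatives, with respect to the shifts $c$, of
brackets of the $X^c$, $|c|<\delta$. So for each $\gamma\in\cal U$ there are
brackets $Y_1,\dots,Y_{m+1}$ of the $X^c$ with independent $\pi Y_i(\gamma)$.

We now argue as in \cite{Krener}. If $Y_i$ has length $k_i$, the
corresponding commutator of flows with time $s_i$ is
${\rm id}+s_i^{k_i}Y_i+O(s_i^{k_i+1})$. Compose these $m+1$ maps, apply them
to $\gamma$ and project by $\pi$. The Jacobian has the columns
$k_is_i^{k_i-1}(\pi Y_i(\gamma)+o(1))$. Hence some map
\[
 (t_1,\dots,t_k)\mapsto
 \pi\exp(t_kX^{c_k})\cdots\exp(t_1X^{c_1})\gamma
\]
has rank $m+1$ at points arbitrarily close to 0. Being analytic, it also has
this rank at some arbitrarily small \emph{positive} $t_i$.

By (\ref{flow}), this product of flows is produced by the step function
$\eta$ equal to $c_i$ on successive intervals of length $t_i$. Since
$X^{c+s\rho}=e^sX^c$, adding $s\rho$ to $\eta$ on the $i$-th interval has the
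same effect as $t_i\mapsto e^st_i$. Starting from $\xi$, we thus find an
arbitrarily thin strip $0<v<v_1$ in which variations of $\eta$ change
$\pi\gamma_{v_1}$ with rank $m+1$, while $\gamma_{v_1}\in\cal U$.

Repeat this $n_v$ times, keeping the total width below $L$. A variation in
one strip does not affect the earlier profiles. The Jacobian is block
triangular, and Lemma~1 gives $(m+1)n_v\le m(n_u+n_v)$. This is false for
$n_v>mn_u$. $\square$

\medskip\noindent{\bf Lemma 3.}
{\it The space $M$ is finite-dimensional, and $\n$ is nilpotent.}

\medskip\noindent{\it Proof.}
Since $w=(\rho,\nabla w)$ on $M$, independent functions $w_1,\dots,w_{m+1}$
have independent gradients. The gradients are then independent on some
finite subset of the ball $|\Phi-\Phi_*|<\delta$. On a curve through these
points the $X_{w_i}$ are independent, contrary to Lemma~2. So $\dim M\le m$.

A bracket $Y$ of length $k$ is a sum of $k$-fold integrals, so
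$Y(\xi)(u)=O(u^k)$. Its Taylor coefficients at $u=0$ are analytic functions
of finitely many of the variables $\xi(0),\xi'(0),\dots$ If $Y\ne0$, it is
nonzero on some polynomial curve, and so some coefficient is not identically
zero. Let $\nu(Y)\ge k$ be the order of the first such coefficient.

If there were arbitrarily long nonzero brackets, we could choose $m+1$ of
them with distinct $\nu$. We could also choose a smooth $\xi$ on which all
their leading coefficients are nonzero. Their values at $\xi$ would be
independent, again contrary to Lemma~2. $\square$

\section{Potentials with a nilpotent characteristic algebra}

The partial derivatives are commuting operators on the finite-dimensional
space $M$. Their Jordan decomposition gives a finite sum
\be
 W=\sum_\alpha P_\alpha(\Phi)\,e^{(\alpha,\Phi)},
\ee
with distinct complex vectors $\alpha$ and nonzero polynomials $P_\alpha$.
Each term, and each $e^{(\alpha,\Phi)}$, lies in the complexification of $M$.
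From $\p_\rho W=W$ we get $(\alpha,\rho)=1$ and $\p_\rho P_\alpha=0$. In
particular, no two exponents are proportional. By analyticity, all
sufficiently long brackets vanish on all complex curves. We write $X_\alpha$
for the field of $e^{(\alpha,\Phi)}$.

\subsection*{Pairs of exponents}

Let $\pi$ now be the projection along $\alpha$ onto
$E_{\mathbb C}/{\mathbb C}\alpha$. As $\pi X_\alpha=0$, the expression
$\pi(\ad X_\alpha)^kX_w$ is the $k$-th derivative of $\pi X_w$ along the flow
of $X_\alpha$. This flow takes a constant curve $\Phi$ to $\Phi+\alpha y(s)$,
where $s=tu\,e^{(\alpha,\Phi)}$ and
\[
 y=-\frac2{\alpha^2}\ln\bigl(1-\half\alpha^2s\bigr)\quad(\alpha^2\ne0),
 \qquad y=s\quad(\alpha^2=0).
\]
Take $w=P_\beta e^{(\beta,\Phi)}$. Nilpotency implies that, for every $\Phi$,
\be
 e^{(\alpha,\beta)y(s)}\ \pi(\nabla P_\beta+P_\beta\,\beta)\bigl(\Phi+\alpha y(s)\bigr)
 \label{test}
\ee
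is a polynomial in $s$.

If $\beta\ne\alpha$, then $\pi\beta\ne0$. The map
$P\mapsto\pi(\nabla P+P\beta)$ is then injective on polynomials and commutes
with $\p_\alpha$, so it preserves the degree in the direction $\alpha$. A
product of $z^\mu$ and a nonzero polynomial in $\ln z$ is a polynomial in $z$
only if the logarithms are absent and $\mu=0,1,2,\dots$ For $\beta\ne\alpha$
we conclude that
\begin{align}
 \alpha^2\ne0\ &\Longrightarrow\ -2(\alpha,\beta)/\alpha^2\in\{0,1,2,\dots\}
 \ \ \text{and}\ \ \p_\alpha P_\beta=0, \label{pair1}\\
 \alpha^2=0\ &\Longrightarrow\ (\alpha,\beta)=0. \label{pair2}
\end{align}
If $\beta=\alpha$ and $\alpha^2\ne0$, the first factor in (\ref{test}) is
$(1-\half\alpha^2s)^{-2}$. This forces $\nabla P_\alpha$ to be parallel to
$\alpha$. But it is orthogonal to $\rho$, so $P_\alpha$ is constant.

\subsection*{The non-null exponents}

Call these exponents $\alpha_n$. By (\ref{pair1}), their matrix (\ref{K}) is
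a generalized Cartan matrix. We show that it is of finite type, adapting the
idea of \cite{SY}. Consider the Kac--Moody algebra of $K$, with generators
(\ref{chev}). We use two facts (\cite{Kac}, Lemma~1.5 and Proposition~4.9).
An element of the subalgebra generated by the $e_n^+$ that commutes with all
$e_n^-$ is zero. The algebra is finite-dimensional only if $K$ is the Cartan
matrix of a semisimple algebra.

Let $Y$ be a homogeneous Lie polynomial. We claim that if it vanishes on the
fields $X_{\alpha_n}$, then $Y(e^+)=0$. In degree one this holds because
these fields are independent. In higher degree define a Lie polynomial $Y_n$
as follows. Replace each occurrence of $e_n^+$ in turn by $h_n$, sum the
results, and eliminate $h_n$ by (\ref{chev}). Then
$[Y(e^+),e_n^-]=Y_n(e^+)$.

The identity $Y(X)=0$ remains true if the lower limit of all integrals is
moved from 0 to $u_0$. Differentiate it in $u_0$ at $u_0=0$. Each
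$X_{\alpha_n}$ is replaced in turn by $-e^{(\alpha_n,\gamma(0))}\alpha_n$. The
scalar factor can be taken out of the brackets, because the other fields do
not change $\gamma(0)$. The constant field $2\alpha_n/\alpha_n^2$ acts on the
$X_{\alpha_m}$ as $h_n$ acts on the $e_m^+$. Therefore
\[
 \sum_n\alpha_n^2\,e^{(\alpha_n,\gamma(0))}\,Y_n(X)(\gamma)=0 .
\]
By altering $\gamma$ on a short interval we can change $\gamma(0)$ at will,
with an arbitrarily small change of the integrals $Y_n(X)(\gamma)$. The
exponentials are independent, so each $Y_n(X)=0$. By induction
$Y_n(e^+)=0$, and the first fact gives $Y(e^+)=0$.

Thus the $e_n^+$ generate a nilpotent, hence finite-dimensional, algebra,
and $K$ is of finite type.

We now use reality and the signature of $E$. On a connected component of the
Dynkin diagram, $(\alpha_m,\alpha_n)$ is a nonzero complex multiple $k$ of
the standard positive definite Gram matrix. Complex conjugation is an
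automorphism of the whole diagram. There are three possibilities.

(a) It fixes every node of a component. Then $k$ is real. For $k>0$ the
component is a Toda potential. For $k<0$ its span is negative definite, so
its rank is one. This is type~I.

(b) It exchanges two components of rank $j$. Their real span carries the
real part of a nondegenerate complex form, of signature $(j,j)$. So $j=1$,
and this is type~II.

(c) It preserves a component but moves a node $\alpha$. Then $k$ is real,
and $({\rm Im}\,\alpha)^2$ has the sign of $-k$. As ${\rm Im}\,\alpha$ is
orthogonal to the null vector $\rho$, it is not timelike, so $k<0$. The
vectors $\alpha_n+\bar\alpha_n$ of the component then span a negative
definite space. Hence its nodes form a single orbit and the component is
$A_2$. This is type~III.

Each block of type I--III contains a timelike vector in its real span.
Different blocks are orthogonal, so at most one of these occurs. This proves
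the theorem when there is no null exponent.

\subsection*{A null exponent}

Let $\alpha^2=0$. If $\alpha\ne\bar\alpha$, then by (\ref{pair2}) its real
and imaginary parts are orthogonal null vectors. The imaginary part is also
orthogonal to $\rho$, hence proportional to it. This contradicts
$({\rm Re}\,\alpha,\rho)=1$. So $\alpha$ is real.

A real null vector is orthogonal to no timelike vector and to no independent
null vector. By (\ref{pair2}), the other exponents therefore form a Toda
potential. Since $b^2=4a$, the transformation (\ref{weyl}) with
$\epsilon=b/2$ makes $(\alpha,\Phi)=F$. Now $V=V_T+P$, with $a_n=0$ and a
real polynomial $P(\f,\psi)$. To find $P$ we need one more test.

\medskip\noindent{\bf Lemma 4.}
{\it Let $\p_\rho w=w$ and $\nabla w(0)=\kappa\rho$, and let $H$ be the
derivative of $\nabla w$ at $0$. If the fields of $w$ and of its partial
derivatives generate a nilpotent algebra, then for some $n$}
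\be
 \prod_{j=0}^{n}\bigl(H-\half\kappa\,j(j+1)\bigr)=0 .
 \label{spec}
\ee

\noindent{\it Proof.}
For a constant field $z_0$ we have $[X_w,z_0]=-X_{\p_{z_0}w}$. So the
pull-back of $z_0$ by the flow $\exp(tX_w)$, which equals
$\sum t^k(\ad X_w)^kz_0/k!$, is a polynomial in $t$. We evaluate it at the
curve $\gamma=0$. At time $v$ the flow takes this curve to
$-2\rho\ln(1-\half\kappa uv)$. The pull-back is therefore $z(u,0)$, where
\[
 \p_u\p_vz=(1-\half\kappa uv)^{-2}Hz,\qquad z(u,t)=z(0,v)=z_0 .
\]
With $\sigma=u(v-t)/(1-\half\kappa uv)$ and $z=z(\sigma)$ this becomes
\[
 \sigma(1+\half\kappa\sigma)z''+(1+\kappa\sigma)z'=Hz .
\]
Hence $z=\sum z_j\sigma^j$, where
$(j+1)^2z_{j+1}=\bigl(H-\half\kappa j(j+1)\bigr)z_j$. At $v=0$ we have
$\sigma=-ut$, so the series terminates for every $z_0$. $\square$
\medskip

Give $\f$ weight 2 and $\psi$ weight 1, and let $\hat P$ be the part of $P$
of highest weight. The map
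$(F,\psi,\f)\mapsto(F,\lambda\psi,\lambda^2\f)$ multiplies the scalar product
by a constant. It therefore preserves the vanishing of all brackets of a
given length. Letting $\lambda\to\infty$, we see that $e^F\hat P$ and its
derivatives also generate a nilpotent algebra.

Let $Q$ be a linear combination of $\hat P$ and its derivatives, with
$Q(0)=0$ and $Q_\psi(0)=0$. Lemma~4 applies to $w=\half e^FQ$, with
$\kappa=-Q_\f(0)$ and
\be
 H=\begin{pmatrix}
 -Q_\f&-Q_{\f\psi}&-Q_{\f\f}\\
 0&\half Q_{\psi\psi}&\half Q_{\psi\f}\\
 0&0&-Q_\f\end{pmatrix}.
\ee
Note that (\ref{spec}) makes $H$ diagonalizable when $\kappa\ne0$.

{\it Weight two.} Let $Q=\Lambda\f-\half\psi\cdot N\psi$. By (\ref{spec}),
the eigenvalues of $N$ have the form $\Lambda l(l+1)$. As $N$ is real and
symmetric, $\Lambda=0$ implies $Q=0$.

{\it Higher weight.} Suppose that $\hat P$ has weight at least three. If it
is a power of $\f$, we may take $Q=-\f-\half\f^2$. Then $\kappa=1$ and $H$
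has a nontrivial Jordan block, which is impossible.

Otherwise some derivative of $\hat P$ is a nonzero polynomial
$Q_3=\f\,b\cdot\psi+\Gamma(\psi)$ of weight three, with $\Gamma$ cubic. Its
derivative along any direction of $\psi$ orthogonal to $b$ has weight two and
no $\f$ term, and so vanishes. Thus $b\ne0$, and after a rotation and
normalization $Q_3=\f\psi_1+\mu\psi_1^3$. Take
$Q=-Q_3-\p Q_3/\p\psi_1$. Then $\kappa=1$, and on the invariant subspace
$(F,\psi_1,\f)$
\[
 H=\begin{pmatrix}1&1&0\\0&-3\mu&-\half\\0&0&1\end{pmatrix}.
\]
The eigenvalue 1 is multiple, while $H-1$ has rank two. So $H$ is not
diagonalizable, which is again impossible.

Hence $P$ has weight at most two and is of the form IV. Finally,
(\ref{pair1}) gives
\[
 0=\p_{\alpha_n}P=-2\Lambda+c\cdot b_n-\psi\cdot Nb_n ,
\]
which yields the remaining conditions. The theorem is proved.

\section{A simple integrable model with sine-Gordon matter\\ and other consequences}

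Take one matter field and $V=4g\,e^\f\cos\beta\psi$, with $g,\beta\ne0$. Here
$\alpha^2=-\beta^2-4$ and $(\alpha,\bar\alpha)=\beta^2-4$. By the theorem,
this model is explicitly integrable exactly for $\beta^2=4$ (type~II) and
$\beta^2=12$ (type~III). In both cases a term $e^{-\f}$ may be added.
Consider
\be
 V=4g\,e^{\f}\cos(2\sqrt3\,\psi)+2g_0\,e^{-\f}.
\ee
From the data $\xi$ form the integrals
\[
 I_0=\int_0^ue^{F_\xi-\f_\xi},\qquad
 I_1=\int_0^ue^{F_\xi+\f_\xi+2i\sqrt3\,\psi_\xi},\qquad
 I_2=\int_0^u\bar I_1\,dI_1 ,
\]
and form $J_0,J_1,J_2$ from $\eta$ in the same way. Put
\[
 \tau_0=1-2g_0I_0J_0,\qquad \tau=1+8gI_1J_1+64g^2I_2J_2 .
\]
Then (\ref{tau}) reads
\begin{align}
 F&=F_\xi+F_\eta-\half\ln|\tau|-\ln\tau_0,\nonumber\\
 \psi&=\psi_\xi+\psi_\eta-\tfrac{\sqrt3}{2}\arg\tau,\\
 \f&=\f_\xi+\f_\eta-\half\ln|\tau|+\ln\tau_0 .\nonumber
\end{align}
With $\f_\xi,\f_\eta$ taken from (\ref{solcon}), this is the general
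solution. A choice of coordinates makes $F_\xi=F_\eta=0$ and leaves the two
incoming waves $\psi_\xi(u)$ and $\psi_\eta(v)$ arbitrary.

Every type occurs with every semisimple algebra. Let $V_T(\theta)$ be a
dilaton-independent Toda potential, and let $\zeta\cdot b_n=1$. The exponent
$a(\f+2\zeta\cdot\theta)$ is orthogonal to all the $\alpha_n$. It gives type~I
for $0<a\zeta^2<1$, and type~II for non-real $a$ with
$|a|^2\zeta^2={\rm Re}\,a$. With one more field $\chi$, types III and IV are
realized by
\begin{align*}
 V&=V_T(\theta)+4g\,e^{a(\f+2\zeta\cdot\theta)}\cos\beta\chi,
 \qquad \beta^2=12a(1-a\zeta^2)>0,\\
 V&=V_T(\theta)+\Lambda\bigl[\f+2\zeta\cdot\theta-\half l(l+1)\chi^2\bigr].
\end{align*}

The theorem also shows how far two earlier classes extend. If $V=V(\psi)$,
all exponents are orthogonal to the null vector $(0,0,1)$, which excludes
types I--III. The explicitly integrable flat models are thus the Toda models
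of \cite{F08}, plus a term affine in the remaining fields. If $V=V(\f)$ and
the matter is free, (\ref{pair1}) and (\ref{pair2}) allow two distinct
exponents only when $a_1=-a_2$. The only possibilities are then
$V=c_0+\Lambda\f$ and $V=g_+e^{a\f}+g_-e^{-a\f}$, with $a$ real or imaginary.
In \cite{Cruz} the latter family was singled out by requiring a reduction to
two Liouville equations; here no such assumption is made.

We note in conclusion that the results are classical and local. The
classification concerns solutions of the form (\ref{sep}). It does not
exclude integrability by inverse scattering, as for affine Toda matter, or
special exact solutions such as those of \cite{FZ}. Nonminimal couplings, for
which the constraints are in general no longer chiral, remain to be
classified.

\end{document}
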